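\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{topsep=2pt,itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mr}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{Optimal regularity at the boundary of sliding\\ almost minimal sets of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a two dimensional sliding almost minimal set in $\R^3$, which contains a boundary surface of class $C^{1,\alpha}$ and has gauge $h(t)\le Ct^{\alpha_1}$, is $C^{1,\beta}$ equivalent to a cone at every boundary point, with the optimal exponent $\beta=\min\{\alpha,\alpha_1/2\}$. For $C^1$ equivalence it is enough that $\int_0\sqrt{h(t)}\,dt/t<\infty$, and this condition is optimal too. Both results hold for sets of codimension one in $\R^n$, outside a closed subset of the boundary of dimension at most $n-4$. They fail if the set is not required to contain the boundary.
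\end{abstract}

\section{Introduction}

Jean Taylor \cite{Ta} proved that a two dimensional almost minimal set in $\R^3$ is locally a $C^{1,\beta}$ image of a plane, of a cone of type $\mathbb Y$, or of a cone of type $\mathbb T$. Guy David \cite{D10} gave another proof. In \cite{D14} he proposed to describe soap films by sets that may slide along the boundary, and in \cite{D19} he developed the general theory of such sets. When the boundary is a curve, their local structure is studied in \cite{D22,DG}. Here the boundary will be a hypersurface.

For a domain $\Omega\subseteq\R^3$ and a set $E\supseteq\partial\Omega$, Yangqin Fang classified the blow-up limits and proved biH\"older regularity in \cite{F18}. In \cite{F21} he obtained $C^{1,\beta}$ regularity when $\partial\Omega$ is $C^{1,\alpha}$ and $h(t)\le Ct^{\alpha_1}$. His proof gives an exponent below $\frac14\min\{\alpha,\alpha_1,2\lambda_0\}$, where $\lambda_0$ is a small absolute constant. It also gives uniqueness of blow-up limits when $h(t)\le C|\log t|^{-b}$ with $b>3$.

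At flat interior points, the correct exponent $\alpha_1/2$ and the correct Dini condition are classical; see \cite{Al,Bo,Tam,DS}. Near interior triple junctions in arbitrary dimension, regularity is known under a bound on the mean curvature \cite{Si93,CES}, which almost minimal sets need not satisfy. In this paper we prove the optimal estimates at the boundary, triple junctions included, in every dimension.

We first fix some notation. Let $n\ge3$, $d=n-1$, $\Omega_0=\{x_n\ge0\}$, $L_0=\partial\Omega_0$ and $B_r=B(0,r)$. Let $\Omega\subseteq\R^n$ be a closed set which, near each boundary point, is the region above a $C^1$ graph. We denote by $N$ its inner unit normal, and by $\omega>0$ a concave modulus of continuity of $N$. A gauge is a nondecreasing function $h\ge0$ with $h(0+)=0$.

A \emph{sliding deformation} of a closed set $E\subseteq\Omega$ in an open ball $B$ is a continuous family $\varphi_t:E\to\Omega$, $0\le t\le1$, such that $\varphi_0=\id$, $\varphi_1$ is Lipschitz, $\varphi_t(E\cap\partial\Omega)\subseteq\partial\Omega$, and for some compact $K\subseteq B$ we have $\varphi_t=\id$ off $K$ and $\varphi_t(E\cap K)\subseteq K$.

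\begin{definition}
A closed set $E\subseteq\Omega$ is \emph{sliding almost minimal} in an open set $U$, written $E\in SAM(U,\Omega,h)$, if in $U$ the measure $\HM^d\mr E$ is locally finite with support $E$, and
\begin{equation}\label{sam}
\HM^d(E\cap B)\le\HM^d(\varphi_1(E)\cap B)+h(r)r^d
\end{equation}
for every ball $B\subseteq U$ of radius $r$ and every sliding deformation of $E$ in $B$. It is \emph{sliding minimal} if $h=0$.
\end{definition}

The condition on the support only discards a null set, as in \cite{F18}. If \eqref{sam} is known only for balls centered on $E$, as in \cite{F21}, it holds for all small balls with gauge $2^dh(2r)$.

A blow-up limit of $E$ at $x_0$ is a local Hausdorff limit of $r_k^{-1}(E-x_0)$ with $r_k\to0$. When $x_0\in\partial\Omega$ we choose coordinates so that $N(x_0)=e_n$. A cone is of type $\mathbb P_+$ if it is the intersection of $\Omega_0$ with a hyperplane containing $\R e_n$. It is of type $\mathbb Y_+$ if it is the intersection of $\Omega_0$ with three half hyperplanes meeting at $120^\circ$ along a subspace containing $\R e_n$. Our main theorem is the following.

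\begin{theorem}\label{main}
Let $n=3$ and let $\partial\Omega$ be of class $C^{1,\alpha}$, $0<\alpha<1$. Let $E\in SAM(U,\Omega,h)$ contain $\partial\Omega$, and suppose that $h(t)\le C_ht^{\alpha_1}$ for small $t$, where $\alpha_1>0$. Put
\[
\beta=\min\{\alpha,\alpha_1/2\}.
\]
Then at every $x_0\in\partial\Omega\cap U$ the set $E$ has a unique blow-up limit $X$. There are $r>0$ and a $C^{1,\beta}$ diffeomorphism $\Phi$ from $\Omega_0\cap B_{2r}$ onto a relatively open subset of $\Omega$ such that
\begin{equation}\label{param}
\Phi(0)=x_0,\qquad D\Phi(0)=\id,\qquad E\cap B(x_0,r)=\Phi(X\cap B_{2r})\cap B(x_0,r).
\end{equation}
\end{theorem}

This is a special case of the next result. We call $x_0\in E\cap\partial\Omega\cap U$ a \emph{standard point} in either of two cases:
\begin{itemize}
\item some blow-up limit at $x_0$ is of type $\mathbb P_+$ or $\mathbb Y_+$;
\item $E$ contains $\partial\Omega$ near $x_0$, and some blow-up limit at $x_0$ is $L_0$, or the union of $L_0$ with a cone of type $\mathbb P_+$ or $\mathbb Y_+$.
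\end{itemize}

\begin{theorem}\label{general}
Let $n\ge3$, $E\in SAM(U,\Omega,h)$ and $\eta=\omega+\sqrt h$. Suppose that
\begin{equation}\label{dini}
\int_0^{t_0}\frac{\eta(t)}t\,dt<\infty\quad\text{for some }t_0>0.
\end{equation}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item At a standard point $x_0$ the blow-up limit $X$ is unique. For each $\gamma\in(0,1)$ there is a $C^1$ diffeomorphism $\Phi$ as in \eqref{param} such that, with $s=|x-y|$,
\[
|D\Phi(x)-D\Phi(y)|\le Cs^\gamma+C\int_0^{t_0}\min\{1,(s/t)^\gamma\}\frac{\eta(t)}t\,dt.
\]
\item If $E\supseteq\partial\Omega$, the points of $\partial\Omega\cap U$ that are not standard form a relatively closed set of Hausdorff dimension at most $n-4$. It is empty if $n=3$.
\end{enumerate}
\end{theorem}

The same proof gives (1) at interior points where some blow-up limit is a hyperplane or a cone $\mathbb Y\times\R^{n-3}$. The following examples show that these statements are optimal.

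\begin{theorem}\label{sharp}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item For every $\alpha\in(0,1)$ and $\alpha_1>0$, Theorem \ref{main} is false with any larger $\beta$.
\item Let $h$ be a gauge with $h(t)/t^2$ nonincreasing and $\int_0\sqrt{h(t)}\,dt/t=\infty$. Then some $E\in SAM(\R^n,\Omega_0,h)$ containing $L_0$ has infinitely many blow-up limits at $0$.
\item For $n\ge4$, the dimension $n-4$ is attained by a sliding minimal cone.
\item The assumption $E\supseteq\partial\Omega$ cannot be removed from Theorem \ref{main}. There is $E\in SAM(B_1,\Omega_0,Ct)$ in $\R^3$ that is not homeomorphic near $0$ to its unique blow-up limit.
\end{enumerate}
\end{theorem}

For instance, if $h(t)=|\log t|^{-b}$ near $0$, we get $C^1$ regularity for $b>2$, and uniqueness of blow-up limits fails for $b\le2$. We do not claim that the condition on $\omega$ in \eqref{dini} is necessary. Nor do we describe sets not containing the boundary near cones of type $\mathbb V$ or $\mathbb T_+$, for which see \cite{F18,Ca}. The example in (4) has a blow-up limit of type $\mathbb V$, the case singled out as difficult in \cite{F18}.

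We do not use the regularity theorems of \cite{Ta,F18,F21}. We measure the distance to a cone by the defect in the paired calibration of Lawlor and Morgan \cite{LM}; such defects are used as an excess in \cite{FHLS}. We then prove its decay by De Giorgi's method of harmonic approximation. The squashing argument for one sheet goes back to \cite{Al,Bo}. The linear problem at a triple junction, and the need to exclude concentration there, are as in Simon \cite{Si93}. Simon excludes concentration by the monotonicity formula. We use instead a Hardy inequality that follows from the divergence theorem alone, and this is what allows the sharp Dini condition. The exponent $\alpha$, rather than $\alpha/2$, comes from the fact that a vertical shear changes the area of an almost vertical set very little.

\section{Films and their excess}

Unless stated otherwise, $C$ and $c$ depend only on $n$. We consider only balls $B(a,r)$ so small that, if they meet $\partial\Omega$, then $\Omega\cap B(a,10r)$ is the region above a graph over each nearby tangent plane.

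\subsection{Flat coordinates and known results}

Let $a\in\Omega$, and take $a$ as the origin. If $B(a,r)$ meets $\partial\Omega$ at a point $y$, choose $e_n=N(y)$. Locally $\Omega=\Psi(H)$, where
\[
H=\{x_n\ge-\tau\},\quad\tau\ge0,\qquad\Psi(x)=x+\phi(x')e_n,\quad\phi(0)=0,\quad|\nabla\phi|\le C\omega(r).
\]
A vector is \emph{horizontal} if it is orthogonal to $e_n$. If the ball misses $\partial\Omega$, we put $H=\R^n$, $\tau=\infty$, $\Psi=\id$, and call every vector horizontal. We say that $\Psi^{-1}$ gives \emph{flat coordinates}. For a rectifiable set $S$ with unit normal $\nu$ we have $\HM^d(\Psi(S))=\int_S|\nu-\nu_n\nabla\phi|$, and so
\begin{equation}\label{shear}
|\HM^d(\Psi(S))-\HM^d(S)|\le C\omega(r)\int_S|\nu_n|.
\end{equation}

We use the following facts about $E\in SAM(U,\Omega,h)$.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item $E$ is rectifiable in $U$. If $x\in E$, $B(x,2r)\subseteq U$ and $\eta(2r)\le c$, then $cr^d\le\HM^d(E\cap B(x,r))\le Cr^d$ \cite[Propositions 4.1 and 4.74, Theorem 5.16]{D19}.
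\item Let $E_k\in SAM(U_k,\Omega_k,h_k)$, where the $U_k$ exhaust $\R^n$, $\eta_k\to0$ pointwise and $\Omega_k\to\Omega_0$. If $E_k\to E_\infty$ locally in Hausdorff distance, then $E_\infty$ is sliding minimal in $\Omega_0$ and $\HM^d\mr E_k\to\HM^d\mr E_\infty$ weakly \cite[Theorems 10.8 and 10.97, Lemma 22.3]{D19}. These results are applied in flat coordinates, by means of \cite[Proposition 2.8]{D19}.
\item Under \eqref{dini}, blow-up limits at boundary points are cones. Indeed, in flat coordinates \eqref{sam} holds with gauge $C\eta(Cr)$ for balls centered at the point. Comparison with cones then shows that the density exists (\cite[Section 28]{D19}, \cite[Section 2]{F21}), and \cite[Theorem 29.1]{D19} applies to the limit.
\item If $n=3$, a sliding minimal cone in $\Omega_0$ that contains $L_0$ is $L_0$, or the union of $L_0$ with a cone of type $\mathbb P_+$ or $\mathbb Y_+$ \cite[Theorem 3.10]{F18}.
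\end{enumerate}

\subsection{Removing the boundary}

A rectifiable set $F\subseteq\Omega$, closed in an open set $U$, is a \emph{film} in $U$ if the following hold for each ball $B=B(x,r)\subseteq U$.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\HM^d(F\cap B)\le C_0r^d$, and $\HM^d(F\cap B)\ge C_0^{-1}r^d$ if $x\in F$.
\item $\HM^d(F\cap B)\le\HM^d(\varphi_1(F)\cap B)+h(r)r^d$ for every sliding deformation of $F\cup\partial\Omega$ in $B$.
\end{enumerate}
Here $C_0=C_0(n)$ is large. By (K1), $E$ is a film in every sufficiently small ball.

\begin{lemma}\label{film}
If $E\supseteq\partial\Omega$, then $F=\overline{E\setminus\partial\Omega}$ is a film in every sufficiently small ball, and $\HM^d(F\cap\partial\Omega)=0$.
\end{lemma}

\begin{proof}
We use flat coordinates with $H=\Omega_0$, and put $\mu=\HM^d\mr(E\setminus L_0)$. Fix a small $\delta<1/20$. Suppose that $y\in L_0$ and $\mu(B(y,r))\le\eps r^d$, with $\eps$ small depending on $\delta$. Applying (K1) in balls that miss $L_0$, we get
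\begin{equation}\label{thin}
E\cap B(y,r/2)\subseteq\{x_n\le\delta r\}.
\end{equation}
Choose $\rho\in[r/8,r/5]$ so that the part of $B(y,r)$ where $\rho\le|x'-y|\le\rho+\delta r$ has $\mu$-measure at most $C\delta\eps r^d$. Deform $E\cap B(y,r/2)$ linearly to the map
\[
x\mapsto\bigl(x',\min\{x_n,(|x'-y|-\rho)_+\}\bigr).
\]
The points with $|x'-y|\le\rho$ go into $L_0\subseteq E$, so \eqref{sam} gives
\[
\mu(B(y,r/8))\le C\delta\eps r^d+Ch(Cr)r^d\le\eps(r/8)^d
\]
if $\delta$, and then $r$, are small. By induction \eqref{thin} holds at all the radii $8^{-j}r$. Hence $y+se_n\notin E$ for $0<s<r/2$.

Now let $x\in E\setminus L_0$. If $r>4x_n$, we apply this to the projection of $x$ on $L_0$ and get $\mu(B(x,r))\ge cr^d$. If $r\le4x_n$, the same bound follows from (K1). It extends to all $x\in F$, which proves (F1). Since $\mu(L_0)=0$, the measure $\mu$ has density zero at $\HM^d$-almost every point of $L_0$ \cite[2.10.19]{Fe}. Thus $\HM^d(F\cap L_0)=0$. Subtracting $\HM^d(\partial\Omega\cap B)$ from \eqref{sam} gives (F2).
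\end{proof}

\subsection{The excess}

A \emph{frame} of order $m\in\{2,3\}$ is a family $\xi=(\xi_1,\dots,\xi_m)$ of vectors with sum zero whose differences $\xi_{ij}=\xi_i-\xi_j$, $i\ne j$, have length one. The pair $ij$ will run over $\{12\}$ or $\{12,23,31\}$. Let $V$ be the span of the frame and $W=V^\perp$. We write $x=v+w$ with $v\in V$, $w\in W$, and put
\[
Z_i=\{x:x\cdot\xi_i>x\cdot\xi_j\text{ for }j\ne i\},\qquad Z_{ij}=\partial Z_i\cap\partial Z_j,\qquad Z=\bigcup Z_{ij}.
\]
For a horizontal frame, $Z\cap\Omega_0$ is of type $\mathbb P_+$ if $m=2$ and of type $\mathbb Y_+$ if $m=3$.

A \emph{labelling} of $F$ in a ball $B$ is a partition of $(\Omega\cap B)\setminus F$ into relatively open sets $A_1,\dots,A_m$. These have finite perimeter. In the interior of $\Omega$ their reduced boundaries consist, up to null sets, of the disjoint interfaces $F_{ij}=\partial^*A_i\cap\partial^*A_j\subseteq F$ \cite[Proposition 3.62, Theorem 4.17]{AFP}.

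On $F_{ij}$, let $\nu$ be the unit normal pointing into $A_i$, and put $\xi_F=\xi_{ij}$. On the rest $F_0$ of $F$, let $\nu$ be any measurable unit normal, and put $\xi_F=0$. Define
\[
e=1-\xi_F\cdot\nu,\qquad g=x\cdot\xi_F,\qquad G=\sum_i\xi_i\chi_{A_i}.
\]
Then $e\le|\nu-\xi_F|^2\le2e$, and the $W$-component of $\nu$ satisfies $|\nu_W|^2\le2e$. In the interior of $\Omega$ we have $DG=\xi_F\otimes\nu\,\HM^d\mr F$. In flat coordinates, for horizontal fields $X_i\in C^1_c(B)$, the divergence theorem has no term on $\partial H$:
\begin{equation}\label{div}
\sum_{ij}\int_{F_{ij}}(X_i-X_j)\cdot\nu=-\sum_i\int_{A_i}\dv X_i.
\end{equation}
In particular, for a horizontal frame and $\psi\in C^1_c(B)$,
\begin{equation}\label{flux}
\int_F\psi\,(1-e)=-\int G\cdot\nabla\psi.
\end{equation}

For $a\in\Omega$ we define the \emph{excess}
\[
\D(a,r,\xi)=\Bigl(r^{-d}\int_{F\cap B(a,r)}|\nu-\xi_F|^2+r^{-2}|(x-a)\cdot\xi_F|^2\Bigr)^{1/2}+\sup_{y\in\partial\Omega\cap B(a,r)}\max_i|\xi_i\cdot N(y)|.
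\]
The last term is zero if the ball misses $\partial\Omega$. Otherwise it shows that $\xi$ is within $C\D$ of a horizontal frame. By (F1), if $B(b,s)\subseteq B(a,r)$, then
\begin{equation}\label{change}
\D(b,s,\xi')\le C(r/s)^{1+d/2}\bigl(\D(a,r,\xi)+|\xi-\xi'|+r^{-1}\dist(b,a+W)\bigr).
\end{equation}
A ball $B=B(a,r)$ is \emph{nondegenerate} if $|A_i\cap B|\ge|B|/10$ for all $i$. The sets $Z_i\cap H$ of a horizontal frame each fill at least $1/6$ of any ball centered on $W\cap H$. We say that $B$ is \emph{$\eps$-good} for $\xi$ if it is nondegenerate and
\[
\D(a,r,\xi)+\eta(r)+\int_0^r\frac{\eta(t)}t\,dt\le\eps.
\]

\section{Approximation of films by cones}

Let $F_k$ be films in $B_1$, for domains $\Omega_k\ni0$ and with $\eta_k(1)\to0$. After passing to a subsequence and rotating, we may assume that $\tau_k\to\tau$. By adding the constant $\tau-\tau_k$ to $\phi_k$ when $\tau<\infty$, we get a single set $H$ and shears $\Psi_k\to\id$ in $C^1$. Any horizontal frames of the same order can be moved to a single frame $\xi$ by isometries preserving $H$. We call such a sequence \emph{normalized}. The limits in the next two lemmas are the same in the original and in flat coordinates, and we prove them in the latter.

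\begin{lemma}\label{compact}
Let $F_k$ be a normalized sequence, labelled in $B_1$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item If $B_1$ is nondegenerate and $\int_{F_k}(e+g^2)\to0$, then in $B_1$
\begin{equation}\label{conv}
\chi_{A_{k,i}}\to\chi_{Z_i\cap H}\ \text{ in }L^1,\qquad\HM^d\mr F_k\to\HM^d\mr(Z\cap H)\ \text{ weakly}.
\end{equation}
\item If \eqref{conv} holds, then $\HM^d\mr F_{k,ij}\to\HM^d\mr(Z_{ij}\cap H)$. Moreover, for each $\rho<1$, both $\int_{F_k\cap B_\rho}(e+g^2)$ and $\sup_{F_k\cap B_\rho}\dist(\cdot,Z)$ tend to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness in $BV$, a subsequence of the partitions converges in $L^1$. Let $G$ be the limit of $G_k$. The measure $DG_k-\nu\otimes\nu\,\HM^d\mr F_k$ tends to zero, so $DG$ is symmetric and nonnegative in the interior of $H\cap B_1$. Hence $G=\nabla f$ with $f$ convex. Since $G$ takes exactly the values $\xi_1,\dots,\xi_m$, we have $f=\max_i(x\cdot\xi_i+c_i)$.

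Next, $\sum_lx_l\,D(G_k\cdot e_l)=g\nu\,\HM^d\mr F_k$ tends to zero. So $x\cdot\xi_{ij}=0$ on each limit interface, and all the $c_i$ are equal. This proves the first limit in \eqref{conv}, and \eqref{flux} gives the second.

(2) By \eqref{flux}, $\int_{F_k}\psi e\to0$. No mass concentrates on $\partial H$, by \eqref{conv}. Therefore $\xi_F\otimes\xi_F\,\HM^d\mr F_k$ has the same limit as $DG_k$, namely $\sum\xi_{ij}\otimes\xi_{ij}\,\HM^d\mr(Z_{ij}\cap H)$. The matrices $\xi_{ij}\otimes\xi_{ij}$ are linearly independent, so each interface converges. It follows that $\int\psi g^2\to0$. The last assertion comes from (F1).
\end{proof}

\begin{lemma}\label{separate}
Let $F_k$ be a normalized sequence with $\HM^d\mr F_k\to\HM^d\mr(Z\cap H)$ in $B_1$. For large $k$ there are labellings in $B_{1/4}$ for which \eqref{conv} holds in that ball.
\end{lemma}

\begin{proof}
Put $B=B_{1/2}$. By (F1), $F_k\cap B_{3/4}$ lies within distance $\delta_k\to0$ of $Z$. The convex sets
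\[
O_i=\{x\in Z_i\cap H\cap B:\dist(x,Z)>\delta_k\}
\]
miss $F_k$. It is enough to show that they lie in different components of $(H\cap B)\setminus F_k$. We can then take for $A_i$, $i\ge2$, the component of $O_i$, and for $A_1$ the rest. So suppose that $O_1$ and $O_2$ lie in the same component for infinitely many $k$.

For $x\in\overline{Z_i}$, let $\pi(x)$ be the first point of $Z$ on the ray $x-\R_+\xi_i$. This is a Lipschitz retraction onto $Z$ that preserves $w$. It satisfies $|\pi(x)|\le|x|$ and $|\pi(x)-x|\le2\dist(x,Z)$. Fix a closed $d$-ball $D$ with center $p$ in the relative interior of $Z_{12}\cap H\cap B$. Then $\pi^{-1}(p)$ consists of the rays $p+\R_+\xi_1$ and $p+\R_+\xi_2$, which meet $\partial B$ at points $q_1$ and $q_2$.

Let $Q=B\cap\{x_n>s-\tau\}$. For $s>0$ small, $Q$ contains $D$, and there is a simple polygonal arc $\Gamma\subseteq\overline Q\setminus F_k$ from $q_1$ to $q_2$ that meets $\partial Q$ only at its ends. The set $M=\overline Q\setminus\Gamma$ is a manifold with boundary $\partial Q\setminus\{q_1,q_2\}$. By Lefschetz duality,
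\[
H_j(M,\partial M)\cong H^{n-j}(\overline Q,\Gamma)=0\quad\text{for all }j.
\]
The map $\pi$ sends $\partial M$ into $(Z\cap H)\setminus\{p\}$, which is homotopy equivalent to $S^{d-1}$. By obstruction theory \cite[Corollary 4.73]{Ha}, it extends to a continuous map of $M$ into the same set.

Let $T$ be $Z\cap H\cap\overline B$ minus the relative interior of $D$. By radial projections, $T$ is a retract of $(Z\cap H)\setminus\{p\}$, and it is a Lipschitz retract of one of its neighborhoods in $\R^n$. For large $k$ we have $\pi(F_k\cap\overline B\setminus Q)\subseteq T\setminus D$. After retracting onto $T$, smoothing and retracting again, we obtain a Lipschitz map $f:F_k\cap\overline Q\to T$ equal to $\pi$ near $\partial Q$.

Fix a small $\rho>0$ and a cutoff $\psi$ equal to $1$ on $B$ and supported in $B_{1/2+\rho}$. Let $\varphi=f$ on $F_k\cap Q$, and $\varphi=\id+\psi(\pi-\id)$ on the rest of $F_k\cup\partial H$. The linear homotopy to $\varphi$ is a sliding deformation. On $F_k\setminus B$, the Jacobian of $\varphi$ is at most $C$ for large $k$. Letting $k\to\infty$ in (F2), we get
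\[
\HM^d(Z\cap H\cap B)\le\HM^d(Z\cap H\cap B)-\HM^d(D)+C\rho,
\]
which is false for small $\rho$.
\end{proof}

The rest of this section and Sections 4 and 5 are to be read first with $m=2$ and then with $m=3$. In the second reading we may use Theorem \ref{epsreg} for $m=2$.

\begin{lemma}\label{close}
For each $\delta>0$ there is $\eps>0$ such that, if $B(a,r)$ is $\eps$-good for $\xi$, then:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $|(A_i\triangle(a+Z_i))\cap\Omega\cap B(a,r)|\le\delta r^n$ and $\HM^d(F_{ij}\cap B(a,r))\ge cr^d$;
\item $F\cap B(a,3r/4)$ lies within distance $\delta r$ of $a+Z$;
\item if $m=3$, each $A_l\cap B(a,3r/4)$ lies within distance $\delta r$ of $a+Z_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is a normalized sequence of counterexamples with $\eps_k\to0$. Lemma \ref{compact} gives (1) and (2).

For (3), suppose that $x_k\in A_{k,l}$ and $x_k\to x\notin\overline{Z_l}$, with $|x|\le3/4$. Then $|A_{k,l}\cap B(x,2\rho)|\to0$ for some $\rho>0$. So it suffices to show that the component of $x_k$ in $(\Omega_k\cap B(x,2\rho))\setminus F_k$ has volume bounded below. This is clear from Lemma \ref{compact}(2) if $x\notin Z$.

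If $x\in Z_{ij}$, use the labelling $(A_i,A_j\cup A_l)$ and the frame $\pm\xi_{ij}/2$. By Lemma \ref{compact}(2), the ball $B(x_k,\rho)$ is $o(1)$-good. By Theorem \ref{epsreg} for $m=2$, the set $F_k$ cuts a neighborhood of $x_k$ in $\Omega_k$ into two connected pieces of volume at least $c\rho^n$. This gives the required bound.
\end{proof}

\section{Estimation of the decay for the excess}

\subsection{Admissible sequences}

We work in flat coordinates, with a fixed horizontal frame $\xi$, a ball $B$ centered on $W\cap H$, and positive numbers $\eps_k\to0$. Labelled sets $F_k\subseteq H\cap B$ form an \emph{admissible sequence} if they satisfy \eqref{conv}, the conclusions of Lemma \ref{compact}(2), and the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item $\int_{F_k}(e+g^2)=O(\eps_k^2)$.
\item There are $\kappa_k\to0$ such that, whenever $\varphi$ is the end map of a sliding deformation of $H$ in $B$,
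\[
\HM^d(F_k)\le\HM^d(\varphi(F_k))+\kappa_k\eps_k^2+\kappa_k\int_{\varphi(F_k)}|\nu_W|^2.
\]
\item If $m=3$, a compact subset of $B$ that misses $\overline{Z_l}$ also misses $A_{k,l}$ for large $k$.
\end{enumerate}

Condition (A2) is trivial unless $\HM^d(\varphi(F_k))\le\HM^d(F_k)$. So adding $O(\eps_k^2)$ to its integrand only changes $\kappa_k$. It follows that admissibility is preserved when we shrink $B$ and apply rigid motions $\id+O(\eps_k)$ that preserve $H$. If $B$ misses $\partial H$, we may replace $H$ by $\R^n$. If $m=3$, then near a point of $Z_{ij}\setminus W$ the sequence is admissible of order $2$, with labels $A_i,A_j$.

For a Lipschitz map $\varphi$, put $\nn=(\cof D\varphi)\nu$, so that $|\nn|$ is the Jacobian of $\varphi$ on $F_k$. If $\varphi$ in (A2) is a diffeomorphism, label $\varphi(F_k)$ by the sets $\varphi(A_i)$. By \eqref{flux}, $\int(1-e)$ is the same for $F_k$ and $\varphi(F_k)$. Thus (A1) and (A2) give
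\begin{equation}\label{compare}
\int_{F_k}e\le\int_{F_k}(|\nn|-\xi_F\cdot\nn)+o(\eps_k^2).
\end{equation}

\begin{lemma}\label{linear}
For a subsequence of any admissible sequence, there are functions $u_{ij}$ on $Z_{ij}\cap H\cap B$, of class $H^1$ in each smaller ball, with the following properties. We write $u$ for the function on $Z\cap H\cap B$ that they define.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item On $F_{k,ij}$, the functions $g/\eps_k$, $g^2/\eps_k^2$ and $(\xi_{ij}-\nu)/\eps_k$, multiplied by $\HM^d$, converge weakly in $B$ to $u_{ij}$, $u_{ij}^2$ and $\nabla u_{ij}$, multiplied by $\HM^d\mr(Z_{ij}\cap H)$.
\item If $z\in W\cap H$ and $B(z,4\rho)\subseteq B$, then
\[
\limsup_k\eps_k^{-2}\int_{F_k\cap B(z,\rho)}e\le C\rho^{-2}\int_{Z\cap H\cap B(z,4\rho)}u^2.
\]
\item For every $X\in C_c^\infty(B;V)$ we have $\sum_{ij}\int\nabla u_{ij}\cdot\nabla(X\cdot\xi_{ij})=0$. If $m=3$, the traces of the $u_{ij}$ on $W$ add up to zero.
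\end{enumerate}
\end{lemma}

\begin{proof}
We often omit the index $k$.

\emph{Step 1: (1) for $m=2$.} We identify $v$ with the number $x\cdot\xi_{12}$. Let $D$ be the intersection of $H$ with a ball in $W$ whose closure lies in $B$. We work in a thin cylinder $\{w\in D,\ |v|<s\}$. There $|v|\le\delta_k\to0$ on $F$, while $\{v>\delta_k\}\subseteq A_1$ and $\{v<-\delta_k\}\subseteq A_2$.

By slicing, almost every line parallel to $V$ meets $F_{12}$ in finitely many points, at which the signs of $\xi_{12}\cdot\nu$ alternate and add up to $1$. So for Borel sets $S\subseteq D$,
\begin{equation}\label{column}
\HM^d(F\cap\{w\in S\})=|S|+\int_{F\cap\{w\in S\}}e.
\end{equation}
Let $S_k$ be the set of $w$ over which $F$ has exactly one point, with $e<1/2$ at that point. Almost every other line contains a point where $e\ge1/2$. By (A1) and \eqref{column}, both $D\setminus S_k$ and the part of $F$ above it have measure $O(\eps_k^2)$.

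Put $u_k(w)=|\{v\in(-s,s):(v,w)\in A_2\}|-s$. Then $|u_k|\le\delta_k$, and $u_k=g$ over $S_k$, so $\|u_k\|_2=O(\eps_k)$. The measure $Du_k$ is the projection of $-\nu_W\,\HM^d\mr F_{12}$. Over $S_k$ it has the density $p_k=-\nu_W/(\xi_{12}\cdot\nu)$, with $\|p_k\|_2=O(\eps_k)$, and the rest has mass $O(\eps_k^2)$. Hence
\[
|u_k(w+y)-u_k(w)|\le a(w)+\min\{b(w),2\delta_k\},\qquad\|a\|_2=O(|y|\eps_k),\quad\|b\|_1=O(|y|\eps_k^2).
\]
Therefore $\|u_k(\cdot+y)-u_k\|_2^2=O(|y|^2+\delta_k|y|)\eps_k^2$. We reflect evenly across $\partial H$ and apply the Kolmogorov--Riesz criterion. A subsequence of $u_k/\eps_k$ converges in $L^2_{\rm loc}$ to some $u$, and $p_k/\eps_k\rightharpoonup\nabla u$ in $L^2$.

The points over $D\setminus S_k$ contribute $O(\delta_k^2\eps_k^2)$ to $\int g^2$. Since $\xi_{12}-\nu=-\nu_W+e\,\xi_{12}$ on $F_{12}$, assertion (1) follows.

\emph{Step 2: (2) for $m=2$.} Let $\zeta(w)$ be a cutoff equal to $1$ on $D=W\cap H\cap B(z,\rho)$, vanishing for $|w-z|\ge2\rho$, with $|\nabla\zeta|\le2/\rho$. Take $\varphi(v,w)=((1-\zeta^2)v,w)$ near $F$, and cut it off in $v$ away from $F$. Then
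\[
\nn=\nu_V+(1-\zeta^2)\nu_W+(v\cdot\nu)\nabla\zeta^2,
\]
and therefore
\[
|\nn|^2\le1-\zeta^2|\nu_W|^2+4\zeta|\nu_W||v||\nabla\zeta|+4v^2|\nabla\zeta|^2\le1+8v^2|\nabla\zeta|^2.
\]
Also $\int_{\varphi(F)}|\nu_W|^2=O(\eps_k^2)$. Indeed, the set $\{e\ge1/2\}$ has measure $O(\eps_k^2)$, and elsewhere $|\nn|\ge1/2$ and $|\nn_W|^2=O(e+g^2)$.

The part of $F$ over $D$ is mapped into $D$. So (A2) and \eqref{column} give
\[
\int_{F\cap\{w\in D\}}e\le4\int_Fv^2|\nabla\zeta|^2+o(\eps_k^2).
\]
On $F_{12}$ we have $v=g$, and $F_0$ contributes $O(\delta_k^2\eps_k^2)$ to the right side. Now (1) gives (2).

\emph{Step 3: (1) for $m=3$.} By Step 1, (1) holds away from $W$, and $u,\nabla u\in L^2$ by (A1). We must show that $g^2/\eps_k^2$ does not concentrate on $W$.

Let $J$ be zero on $W$, and on $V$ the rotation by a right angle for which $J\xi_{ij}$ points along $Z_{ij}$. The same $J$ serves for the three pairs. Let $f_{12},f_{23},f_{31}$ be $C^2$ functions with sum zero, and write $f_{ij}=f_i-f_j$. For $\psi\in C_c^\infty(B)$, the fields $J\nabla(\psi f_i)$ are horizontal and divergence free. So \eqref{div} gives
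\begin{equation}\label{curl}
\sum_{ij}\int_{F_{ij}}\nabla(\psi f_{ij})\cdot J\nu=0.
\end{equation}

Let $(\varrho,\vartheta)$ be polar coordinates in $V$, with $\vartheta=0$ on $Z_{ij}$. We take
\[
f_{ij}=\varrho^{5/2}(\cos\vartheta-\cos2\vartheta),\qquad q^2=\varrho^2(1-\cos\vartheta).
\]
The three functions have sum zero, because the frequencies $1$ and $2$ are not multiples of $3$. Direct computation gives
\[
\nabla f_{ij}\cdot J\xi_{ij}=\varrho^{-1/2}q^2\bigl(1-\tfrac12\cos\vartheta+\cos^2\vartheta\bigr)\ge\tfrac{15}{16}\varrho^{-1/2}q^2,
\]
\[
|f_{ij}|\le3\varrho^{1/2}q^2,\qquad|\nabla f_{ij}|\le C\varrho^{1/2}q.
\]
We insert $J\nu=J\xi_{ij}+J(\nu-\xi_{ij})$ in \eqref{curl}. For $\psi\ge0$, Young's inequality gives
\[
\sum_{ij}\int_{F_{ij}}\psi\varrho^{-1/2}q^2\le C\sum_{ij}\int_{F_{ij}}\bigl(\psi\varrho^{3/2}e+|\nabla_V\psi|\varrho^{1/2}q^2\bigr).
\]

On $F_{ij}$ we have $g^2=(1+\cos\vartheta)q^2$. Choose $\psi$ independent of $v$ near $W$. By (A3), for large $k$ we have $\cos\vartheta>0$ on $F_{ij}\cap\operatorname{supp}\nabla_V\psi$, and so $q^2\le g^2$ there. We obtain the Hardy inequality
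\[
\int_F\psi\,|v|^{-1/2}g^2=O(\eps_k^2).
\]
Thus the set $\{|v|<s\}$ locally contributes $O(s^{1/2})$ to $\eps_k^{-2}\int g^2$. By the Cauchy--Schwarz inequality and \eqref{conv}, its contributions to the other two limits in (1) also tend to zero with $s$. This proves (1).

\emph{Step 4: (2) for $m=3$.} Let $\zeta$ be a cutoff equal to $1$ on $B(z,\rho)$, supported in $B(z,2\rho)$, with $|\nabla\zeta|\le2/\rho$. Put
\[
\lambda=1-\zeta^2/20,\qquad\lambda_1=\lambda+v\cdot\nabla\lambda\ge1/2.
\]
Then $\varphi(v+w)=\lambda v+w$ is a diffeomorphism. With $T(v+w)=v+\lambda w$, we have
\[
\nn=\lambda_1T\nu-(v\cdot\nu)T\nabla\lambda.
\]
We use the inequality $|a-b|\le|a|-a\cdot b/|a|+|b|^2/(2|a|)$ with $a=\lambda_1T\nu$. Since $T\xi_F=\xi_F$, we have $|a|-\xi_F\cdot a\le\lambda_1e$ and $|a/|a|-\xi_F|\le C\sqrt e$. Also $|v\cdot\nu|\le|g|+|v|\sqrt{2e}$. Hence
\begin{align*}
|\nn|-\xi_F\cdot\nn&\le\lambda_1e+C\sqrt e\,|v\cdot\nu||\nabla\lambda|+C|v\cdot\nu|^2|\nabla\lambda|^2\\
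&\le e-\tfrac1{40}\zeta^2e+C|\nabla\zeta|^2(g^2+|v|^2e).
\end{align*}
By \eqref{compare},
\begin{equation}\label{cacc}
\int_F\zeta^2e\le C\rho^{-2}\int_{F\cap B(z,2\rho)}(g^2+|v|^2e)+o(\eps_k^2).
\end{equation}

Let $\mu$ be a weak limit of $\eps_k^{-2}e\,\HM^d\mr F_k$; it is carried by $Z\cap H$. Cover $Z\cap H\cap\overline{B(z,2\rho)}\setminus W$ by balls $B(y,|v(y)|/20)$ centered on this set, so that the balls four times larger have bounded overlap. Step 2 applies in each of them. Summing gives
\[
\int_{\overline{B(z,2\rho)}}|v|^2\,d\mu\le C\int_{B(z,4\rho)}u^2.
\]
Together with \eqref{cacc} and (1), this proves (2).

\emph{Step 5: (3).} For $\varphi=\id+tX$ we have $\nn=\nu+tb+O(t^2)$, where $b=(\dv X)\nu-(DX)^T\nu$. Hence
\[
|\nn|-\xi_F\cdot\nn=e+t(\nu-\xi_F)\cdot b+O(t^2).
\]
We use \eqref{compare} with $t=\pm s\eps_k$, and let $k\to\infty$ and then $s\to0$. This gives $\int_F(\nu-\xi_F)\cdot b=o(\eps_k)$. Since
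\[
(\nu-\xi_F)\cdot b=(\xi_F-\nu)\cdot(DX)^T\xi_F+O(e),
\]
the equation in (3) follows from (1).

Finally, for $m=3$ take $f_{ij}=x\cdot\xi_{ij}$ in \eqref{curl}, and note that $\xi_{ij}\cdot J\nu=J\xi_{ij}\cdot(\xi_{ij}-\nu)$. Dividing by $\eps_k$ and using (1), we get $\sum\int\partial_\varrho(\psi u_{ij})=0$. This is the assertion about traces.
\end{proof}

\subsection{The main decay statement}

\begin{theorem}\label{decay}
There is $C_1=C_1(n)$ such that for every $\theta\in(0,1/100)$ there is $K\ge1$ with the following property. Suppose that $B(a,r)$ is $K^{-1}$-good for $\xi$, and that
\[
\eps:=\D(a,r,\xi)+K\eta(r)\le K^{-1}.
\]
Then there are a frame $\xi'$ and a translate $W'$ of its space $W(\xi')$ such that
\[
|\xi'-\xi|+r^{-1}\dist(a,W')\le C_1\eps.
\]
Moreover, for each $a'\in W'\cap\Omega\cap B(a,\theta r/2)$, the ball $B(a',\theta r)$ is nondegenerate and
\[
\D(a',\theta r,\xi')\le C_1\theta\eps.
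\]
\end{theorem}

\begin{proof}
Fix $\theta$, and suppose that there is a counterexample for each $K=k$. We rescale to $B_1$, replace each frame by a horizontal one within distance $C\eps_k$, and normalize the sequence. Note that $\eta_k(1)\le\eps_k/k$.

In flat coordinates the sequence is admissible in $B=B_{3/4}$. Indeed, the shears do not change $g$, and they change $\nu$ by $o(\eps_k)$. So (A1) holds, with a constant depending only on $n$. The convergence properties and (A3) follow from Lemmas \ref{compact} and \ref{close}. Condition (A2) follows from (F2), \eqref{shear} and
\[
\omega_k(1)|\nu_n|\le k^{-1}(\eps_k^2+|\nu_W|^2),\qquad h_k(1)\le k^{-2}\eps_k^2.
\]
Let $u$ be given by Lemma \ref{linear}; then $\|u\|_2\le C$.

Suppose that $m=3$. We regard the $u_{ij}$ as functions of $(\varrho,w)$, $\varrho\ge0$, and put
\[
S=\sum u_{ij},\qquad Y=\tfrac23\sum u_{ij}\xi_{ij},\qquad\text{so that}\quad u_{ij}=Y\cdot\xi_{ij}+S/3.
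\]
We use Lemma \ref{linear}(3) with two kinds of fields. Fields supported near one face show that $S$ is harmonic, with the Neumann condition on $\partial H$. It vanishes at $\varrho=0$. Fields of the form $\psi(|v|,w)v_0$, $v_0\in V$, show that $Y$ is harmonic, with the Neumann condition on $\partial H$ and at $\varrho=0$.

We reflect both functions evenly across $\partial H$. Across $\varrho=0$, we reflect $S$ oddly and $Y$ evenly. The results are harmonic in the ball of radius $3/4$, so their derivatives up to order two are bounded by $C$ in the ball of radius $1/2$. If $m=2$, the same holds for $Y=u_{12}\xi_{12}$ as a function of $w$, and we put $S=0$. In both cases
\[
u_{ij}=\xi_{ij}\cdot(b+Lw)+s_0\varrho+O(|x|^2),
\]
where $b\in V$, $L:W\to V$ is linear, and $|b|+|L|+|s_0|\le C$.

If $\tau\le20\theta$, the Neumann condition gives $|Le_n|\le C\theta$. In this case we modify $L$ so that $Le_n=0$. Define the skew map
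\[
A(v+w)=Lw-L^Tv-s_0Jv,
\]
the last term being absent if $m=2$. Then
\begin{equation}\label{taylor}
|u_{ij}-\xi_{ij}\cdot(b+Ax)|\le C\theta^2\quad\text{on }Z_{ij}\cap H\cap B_{10\theta}.
\end{equation}

Put $R_k(x)=\eps_kb+\exp(\eps_kA)x$ and $\xi'=\exp(\eps_kA)\xi$. If $\tau\le20\theta$, then $R_k$ preserves $H$. Otherwise $B_{20\theta}$ misses $\partial H$. In both cases $R_k^{-1}(F_k)$ is admissible in $B_{10\theta}$. Its function $g$, at the point $R_k^{-1}(x)$, equals
\[
(x-\eps_kb)\cdot\xi_F'=g(x)-\eps_k\,\xi_F\cdot(b+Ax)+O(\eps_k^2).
\]
So the limit associated with it by Lemma \ref{linear} is the difference in \eqref{taylor}. By parts (1) and (2) of that lemma,
\[
\limsup_k\eps_k^{-2}\int_{R_k^{-1}(F_k)\cap B_{2\theta}}(e+\theta^{-2}g^2)\le C\theta^{d+2}.
\]

We return to the original coordinates and take $W'=\Psi_k(\eps_kb)+W(\xi')$. This changes normals and heights by $o(\eps_k)$. Also $\dist(0,W')\le C\eps_k$, since $\Psi_k$ moves points only along $e_n$, which is within $C\eps_k$ of $W(\xi')$.

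The last term of $\D(a',\theta,\xi')$ is $o(\eps_k)$ if $\tau\le20\theta$, because $\xi'$ is then horizontal. It is zero otherwise. Nondegeneracy follows from \eqref{conv}. So the conclusion holds for large $k$, with $C_1$ independent of $\theta$. This is a contradiction.
\end{proof}

\section{Parameterization of well approximated films}

\begin{theorem}\label{epsreg}
Let $\gamma\in(0,1)$. There are $\eps_0,c,C>0$, depending only on $n$ and $\gamma$, with the following property. Let $F$ be a labelled film in $B(a,r)$, and let this ball be $\eps_0$-good for $\xi$. Put
\[
\sigma(s)=\bigl(\D(a,r,\xi)+\eta(r)\bigr)(s/r)^\gamma+\int_0^r\min\{1,(s/t)^\gamma\}\frac{\eta(t)}t\,dt.
\]
Then there are a horizontal frame $\xi^0$ with $|\xi^0-\xi|\le C\sigma(r)$, and a $C^1$ diffeomorphism $\Theta$ from $\Omega\cap B(a,cr)$ onto a relatively open subset of $H$, such that
\[
F\cap B(a,cr)=\Theta^{-1}(Z(\xi^0)),
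\]
\[
r^{-1}|\Theta(a)|+|D\Theta-\id|\le C\sigma(r),\qquad|D\Theta(x)-D\Theta(y)|\le C\sigma(|x-y|).
\]
At each point of $F\cap\partial\Omega\cap B(a,cr)$, the tangent cone of $F$ is of type $\mathbb P_+$ or $\mathbb Y_+$.
\end{theorem}

\begin{proof}
The function $\sigma$ is nondecreasing, $\sigma(s)/s^\gamma$ is nonincreasing, $\sigma(0+)=0$ and $\sigma(r)\le\eps_0$. Also $\eta(s)\le C\sigma(s)$ for $s\le r$.

Take $a=0$ and a horizontal frame $\xi^0$ within $C\D(a,r,\xi)$ of $\xi$. From now on $V$, $W$ and $Z$ refer to $\xi^0$. Let $\Pi$ be $\Psi^{-1}$ followed by the orthogonal projection onto $W$. In $B_r$, the set $\Omega$ is $\Pi^{-1}(H)$, and $D\Pi$ has modulus of continuity $C\omega$.

\emph{Step 1: iteration.} Fix $\theta$ with $C_1\theta\le\theta^\gamma$, and let $K$ be as in Theorem \ref{decay}. Fix $w\in W\cap H$ with $|w|\le r/100$, and put $a_0=\Psi(w)$ and $r_j=\theta^jr/2$. By \eqref{change} and Lemma \ref{close}, the ball $B(a_0,r_0)$ is nondegenerate and has excess at most $C\D(a,r,\xi)$.

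We construct points $a_j\in\Pi^{-1}(w)$ and frames $\xi^j$ such that the balls $B(a_j,r_j)$ are nondegenerate. With $\D_j=\D(a_j,r_j,\xi^j)$ and $\delta_j=\D_j+K\eta(r_j)$, they will satisfy
\begin{equation}\label{rec}
\D_{j+1}\le\theta^\gamma\delta_j,\qquad|\xi^{j+1}-\xi^j|+r_j^{-1}|a_{j+1}-a_j|\le C\delta_j.
\end{equation}
As long as \eqref{rec} holds, summing the recursion gives
\begin{equation}\label{sum}
\sum_{j\ge l}\delta_j\le C\theta^{\gamma l}\D_0+C\sum_i\min\{1,(r_l/r_i)^\gamma\}\eta(r_i)\le C\sigma(r_l).
\end{equation}
In particular, $\delta_j$ and $|\xi^j-\xi^0|$ stay below $C\eps_0$.

So if $\eps_0$ is small, Theorem \ref{decay} applies at each step and gives $\xi^{j+1}$ and $W'$. The restriction of $\Pi$ to $W'$ has derivative close to an isometry, and $\dist(a_j,W')\le C_1\delta_jr_j$. Hence there is $a_{j+1}\in W'\cap\Pi^{-1}(w)$ within $C\delta_jr_j$ of $a_j$. This point lies in $\Omega$, and the construction continues.

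Let $p=p(w)$ and $\xi(p)$ be the limits of $a_j$ and $\xi^j$. By \eqref{sum}, \eqref{change} and Lemma \ref{close},
\begin{equation}\label{allscales}
B(p,s)\text{ is }C\sigma(s)\text{-good for }\xi(p),\qquad0<s\le r/4.
\end{equation}
Moreover $\Pi(p)=w$ and $r^{-1}|p-a_0|+|\xi(p)-\xi^0|\le C\sigma(r)$. Lemma \ref{close}(1) shows that $p\in F$. If $p\in\partial\Omega$, then \eqref{allscales} shows that $\xi(p)$ is orthogonal to $N(p)$.

\emph{Step 2: straightening the set $\Sigma$ of the points $p(w)$.} Let $p,q\in\Sigma$ and $s=|p-q|$. We use \eqref{allscales} for $B(p,s)$ and $B(q,2s)$. Each $F_{ij}\cap B(p,s)$ has measure at least $cs^d$. Comparing the two excesses on these sets gives
\begin{equation}\label{whitney}
|\xi(p)-\xi(q)|+s^{-1}\max_i|(q-p)\cdot\xi_i(p)|\le C\sigma(s).
\end{equation}

Define affine maps $\Lambda_p:\R^n\to V$ by
\[
\Lambda_p(x)=2\sum_i\bigl((x-p)\cdot\xi_i(p)\bigr)\xi_i^0.
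\]
They satisfy $\Lambda_p(x)\cdot\xi^0_i=(x-p)\cdot\xi_i(p)$, so $\Lambda_p^{-1}(Z)=p+Z(\xi(p))$. By \eqref{whitney}, they form a Whitney jet on $\overline\Sigma$ with modulus $C\sigma$. We subtract the projection onto $V$, apply Whitney's extension theorem \cite[Chapter VI, \S2 and \S4.6]{St}, and add the projection back. This gives a $C^1$ map $\Lambda:\R^n\to V$ that agrees with $\Lambda_p$ to first order at each $p\in\Sigma$, and such that $\Theta_0=\Lambda+\Pi$ satisfies the estimates required of $\Theta$.

Thus $\Theta_0$ is a diffeomorphism on $B_{cr}$. It maps $\Omega$ to $H$ and $p(w)$ to $w$. Its derivative at $p$ maps $Z(\xi(p))$ onto $Z$.

Let $x\in F\cap B_{cr}$ and $\Theta_0(x)=v+w$ with $v\ne0$. Put $p=p(w)$; then $|x-p|\le2|v|$. We apply Lemma \ref{close}(2) in $B(p,4|v|)$, and use $|\Lambda(x)-\Lambda_p(x)|\le C\eps_0|v|$. This gives
\begin{equation}\label{angle}
\dist(\Theta_0(x),Z)\le\delta|v|,
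\end{equation}
where $\delta$ is as small as we wish if $\eps_0$ is small. For $m=2$ this is impossible. So $F=\Sigma$ in $B_{cr}$, and $\Theta=\Theta_0$ proves the theorem in that case.

\emph{Step 3: straightening the faces when $m=3$.} Let $z=v+w\in Z_{ij}\cap H\cap B_{cr}$ with $\rho=|v|>0$. Put $y=\Theta_0^{-1}(z)$ and $p=p(w)$. Then
\[
|(y-p)\cdot\xi_{ij}(p)|\le C\rho\sigma(\rho).
\]
By Lemma \ref{close} in $B(p,4\rho)$, only the labels $i$ and $j$ occur in $B(y,\rho/10)$, and this ball is nondegenerate for them. By \eqref{allscales}, it is $C\sigma(\rho)$-good for the frame $\pm\xi_{ij}(p)/2$.

We apply the theorem for $m=2$ in this ball. The corresponding modulus is at most $C\sigma$, because $\sigma(\rho)(s/\rho)^\gamma\le\sigma(s)$ for $s\le\rho$. So in $\Omega\cap B(y,c\rho)$, the set $F$ is the zero set of a function $\ell$ with
\[
\rho^{-1}|\ell(y)|+|\nabla\ell-\xi_{ij}(p)|\le C\sigma(\rho),
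\]
and $\nabla\ell$ has modulus $C\sigma$. In the same ball, $\nabla(\Lambda\cdot\xi^0_{ij})=\xi_{ij}(p)+O(\sigma(\rho))$.

By the implicit function theorem, in $B(z,c\rho)$ the set $\Theta_0(F)$ is the graph of a function $f_{ij}$ over $Z_{ij}\cap H$, in the horizontal direction $\xi^0_{ij}$. There it satisfies
\begin{equation}\label{faces}
|f_{ij}|\le C\rho\sigma(\rho),\qquad|\nabla f_{ij}|\le C\sigma(\rho),\qquad|\nabla f_{ij}(x)-\nabla f_{ij}(x')|\le C\sigma(|x-x'|).
\end{equation}
The local functions agree on overlaps. By \eqref{angle}, with $\delta$ much smaller than $c$, their graphs cover $\Theta_0(F)\setminus W$ near $0$.

Let $\pi_{ij}$ be the orthogonal projection onto the hyperplane containing $Z_{ij}$. Let $\chi_{ij}(v)$ be smooth on $V\setminus\{0\}$ and homogeneous of degree $0$, equal to $1$ near $Z_{ij}$ and to $0$ at angles greater than $\pi/4$ from it. For $x\in H$ near $0$, put
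\[
\Phi_1(x)=x+\sum_{ij}\chi_{ij}(v)f_{ij}(\pi_{ij}x)\,\xi_{ij}^0,
\]
with $\Phi_1=\id$ on $W$. At distance $\rho$ from $W$ we have $|D^l\chi_{ij}|\le C\rho^{-l}$, and $\sigma(\rho)s/\rho\le\sigma(s)$ for $s\le\rho$. Hence $\Phi_1-\id$ satisfies \eqref{faces} on balls of radius $c\rho$. For two points farther apart than this, the second estimate in \eqref{faces} implies the third.

So $\Phi_1$ is a $C^1$ diffeomorphism whose derivative has modulus $C\sigma$. It preserves $H$ and maps $Z$ onto $\Theta_0(F)$ near $0$. We take $\Theta=\Phi_1^{-1}\circ\Theta_0$, and decrease $c$.

Finally, the tangent cone of $F$ at $p\in\Sigma\cap\partial\Omega$ is the part of $Z(\xi(p))$ in the tangent half space. It has the stated type by Step 1. At the other boundary points of $F$, we use the case $m=2$.
\end{proof}

\section{Parameterization of sliding almost minimal sets}

\begin{proof}[Proof of Theorem \ref{general}]
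(1) Put $F=E$ in the first case of the definition of a standard point, and $F=\overline{E\setminus\partial\Omega}$ in the second. By (K1) and Lemma \ref{film}, $F$ is a film near $x_0$. By (K2), along the given blow-up sequence, the rescaled measures $\HM^d\mr F_k$ tend to $0$ or to $\HM^d\mr(Z\cap\Omega_0)$ for a horizontal frame.

If the limit is $0$, then (F1) gives $x_0\notin F$. So $E=\partial\Omega$ near $x_0$, and we take $\Phi=x_0+\Psi$.

Otherwise Lemmas \ref{separate} and \ref{compact}(2), together with \eqref{dini}, give an $\eps_0$-good ball $B(x_0,r)$. Let $\Theta$ be given by Theorem \ref{epsreg}. It maps $E$ locally onto $Z\cap\Omega_0$, or onto the union of this cone with $L_0$. Near $\Theta(x_0)$, each of these sets coincides with a cone centered at $\Theta(x_0)$. Hence the blow-up limit of $E$ is unique, and
\[
\Phi(x)=\Theta^{-1}\bigl(\Theta(x_0)+D\Theta(x_0)x\bigr)
\]
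has the required properties on a small half ball.

(2) Let $S(E)$ be the set of boundary points that are not standard. If $n=3$, it is empty by (K2), (K3) and (K4).

In general, the argument for (1) and the last assertion of Theorem \ref{epsreg} prove the following. Suppose that sets $E_k\supseteq\partial\Omega_k$ are as in (K2), that $0\in\partial\Omega_k$ and $\int_0^1\eta_k(t)\,dt/t\to0$, and that the limit is $L_0$ or $L_0\cup(Z\cap\Omega_0)$. Then for large $k$, all boundary points near $0$ are standard for $E_k$.

It follows that $S(E)$ is relatively closed. By a diagonal argument it also follows that, along a blow-up sequence $E_k\to E_\infty$, every limit of points of $S(E_k)$ belongs to $S(E_\infty)$. These facts, (K2) and (K3) allow us to use Federer's dimension reduction \cite[Appendix A]{Si83}. Suppose that $\HM^s(S(E))>0$ for some $s>n-4$. Repeated blow-up at density points gives a sliding minimal cone $X=X'\times\R^{n-3}\supseteq L_0$, where $X'$ lies in a half space of $\R^3$, with $S(X)\ne\emptyset$.

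The cone $X'$ is sliding minimal. Otherwise, let $\varphi_1$ decrease its area, and consider
\[
(x,y)\mapsto\bigl(x+\chi(y)(\varphi_1(x)-x),y\bigr),
\]
where $\chi=1$ for $|y|\le R$ and $\chi=0$ for $|y|\ge R+1$. This deformation gains at least $cR^{n-3}$ and loses at most $CR^{n-4}$, with constants independent of $R$, which is impossible for large $R$. Now (K4) gives $S(X)=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Near $x_0$ we have $\eta(t)\le Ct^\beta$, with $\beta<1$. By Theorem \ref{general}(2), $x_0$ is standard. We apply Theorem \ref{general}(1) with $\gamma\in(\beta,1)$. The bound given there is at most $Cs^\beta$.
\end{proof}

\section{Optimality of the results}

We use the calibration argument of \cite{LM} in the following form. The number of labels is now arbitrary.

\begin{lemma}\label{calib}
Let $F\subseteq\Omega_0$ be closed and rectifiable, with locally finite measure and $\HM^d(F\cap L_0)=0$, and labelled by $A_1,\dots,A_m$. Let $\xi_1,\dots,\xi_m$ satisfy $|\xi_i-\xi_j|\le1$. Let $\varphi_t$ be a sliding deformation of $F$ in a ball $B$.
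\begin{enumerate}[label=\emph{(\arabic*)}]
\item If the $\xi_i$ are horizontal, or if $B$ misses $L_0$, then
\[
\HM^d(F\cap B)\le\HM^d(\varphi_1(F)\cap B\setminus L_0)+\int_{F\cap B}e.
\]
\item If $\xi_2,\dots,\xi_m$ are horizontal, $|\xi_1|\le1$ and $A_1\cap L_0=\emptyset$, the same holds with $\varphi_1(F)\cap B$ in place of $\varphi_1(F)\cap B\setminus L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Double $B\cap\Omega_0$, $F$, the sets $A_i\cap B$ and the deformation by reflection in $L_0$. For $y$ in the doubled ball and off the doubled set $\varphi_1(F)$, let $d_i(y)$ be the Brouwer degree at $y$ of $\varphi_1$ on the doubled $A_i\cap B$. Here $\varphi_1$ is extended by the identity on the boundary of the doubled ball.

The $d_i$ are locally constant and add up to $1$. By homotopy invariance, $d_i=\chi_{A_i}$ in $B\cap\Omega_0$ outside a compact subset of $B$. Assign $y$ to $A'_i$ for the largest $i$ with $d_i(y)\ne0$. This is a labelling of $\varphi_1(F)$ that agrees with the old one near $\partial B$.

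In case (1), the divergence theorem shows that $\int\xi_F\cdot\nu$ over $B$ is the same for both labellings. For the new one it is at most $\HM^d(\varphi_1(F)\cap B\setminus L_0)$, which proves (1).

In case (2), the doubled $A_1\cap B$ has two parts, and the boundary of each is mapped into a closed half space. So $d_1=0$ on $L_0\setminus\varphi_1(F)$, and $A_1'$ misses $L_0$. The extra term on $L_0$ in the divergence theorem is therefore at most $\HM^d(\varphi_1(F)\cap B\cap L_0)$.
\end{proof}

By degree theory, a sliding deformation of a set containing $\partial\Omega$ maps $\partial\Omega$ onto itself. So if $B$ and $F$ are as in case (1), the set $E=L_0\cup F$ satisfies \eqref{sam} with error $\int_{F\cap B}e$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) and (2). Let $h(t)/t^2$ be nonincreasing, and let $\ell$ be a primitive of $\sqrt{h(t)}/t$ on $(0,\infty)$. For a small $c_1>0$, put
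\[
f(t)=c_1\int_0^t\sin\ell(|s|)\,ds,\qquad F=\{x\in\Omega_0:x_1=f(x_2)\},\qquad E=L_0\cup F.
\]
Consider a ball $B$ of radius $r$ whose center has second coordinate $t_1$, and let $|t-t_1|<r$. If $|t_1|\ge2r$, then
\[
|\ell(|t|)-\ell(|t_1|)|\le\sqrt{h(r)}.
\]
If $|t_1|<2r$, then
\[
|\ell(|t|)-\ell(r)|\le\sqrt{h(r)}\,\bigl(2+\log_+(r/|t|)\bigr).
\]
In both cases there is a slope $s$ with $\int_{|t-t_1|<r}|f'-s|^2\le Cc_1^2h(r)r$. Let $\xi_{12}$ be the unit normal of $\{x_1=sx_2\}$. Then
\[
\int_{F\cap B}e\le Cc_1^2h(r)r^d\le h(r)r^d.
\]
By Lemma \ref{calib}, $E\in SAM(\R^n,\Omega_0,h)$.

Suppose that $\int_0\sqrt{h(t)}\,dt/t=\infty$. Then $\ell(r)\to-\infty$ as $r\to0$, while $\ell(rt)-\ell(r)\to0$ for each fixed $t>0$. So $L_0\cup(\{x_1=sx_2\}\cap\Omega_0)$ is a blow-up limit for every $|s|\le c_1$. This proves (2).

If $h(t)=t^{\alpha_1}$ with $\alpha_1<2$, take $\ell(t)=2t^{\alpha_1/2}/\alpha_1$. At $0$, the normal of $F$ is not H\"older continuous of any order above $\alpha_1/2$. So $\beta$ cannot exceed $\alpha_1/2$. On the other hand, $E=\partial\Omega$ is always sliding minimal, and $\Phi$ cannot be smoother than $\partial\Omega$. So $\beta$ cannot exceed $\alpha$. This proves (1).

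(3) For $n\ge4$, take four horizontal vectors with sum zero and mutual distances one, and define $Z$ and $W$ as before. Here $e=0$, so $L_0\cup(Z\cap\Omega_0)$ is sliding minimal. Its points that are not standard form the subspace $W\cap L_0$, of dimension $n-4$.

(4) Let $\phi\ge0$ be a smooth function on $\R$ with bounded second derivative, such that $\phi(0)=0$ and $\phi$ does not vanish identically near $0$. Then $\phi'^2\le C\phi$. Put $\kappa=((1+\phi'^2)/3)^{1/2}$ and
\[
E=\{x_3=\phi(x_2)+\kappa(x_2)|x_1|\}\cup\{x_1=0,\ 0\le x_3\le\phi(x_2)\}.
\]
This set consists of two slanted sheets and a vertical one. Let $A_1$ be the region above the slanted sheets. Let $A_2$ and $A_3$ be the regions below them where $x_1<0$ and $x_1>0$, respectively. Along the curve $\{x_1=0,\ x_3=\phi(x_2)\}$, the unit normals of the sheets are $(\pm\kappa,-\phi',1)/(2\kappa)$ and $e_1$. They are the differences of a frame.

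Let $B\subseteq B_1$ have radius $r$. Suppose first that $B$ misses $L_0$. If it meets two sheets, use the frame at a point of the curve within distance $Cr$. Otherwise use a frame adapted to the one sheet that it meets. Then $e\le Cr^2$ in $B$.

If $B$ meets $L_0$, use
\[
\xi_1=\tfrac{\sqrt3}2e_3,\qquad\xi_2=-\tfrac12e_1,\qquad\xi_3=\tfrac12e_1.
\]
On the vertical sheet $e=0$. On the slanted sheets in $B$ we have $\phi+|x_1|\le Cr$, so $\phi'^2\le Cr$ and $e\le Cr$. By Lemma \ref{calib}, $E\in SAM(B_1,\Omega_0,Ct)$.

The unique blow-up limit of $E$ at $0$ is $\{x_3=|x_1|/\sqrt3\}$, a topological plane. But every neighborhood of $0$ contains points at which three sheets of $E$ meet. So $E$ is not homeomorphic to this limit near $0$. In particular, it is not a $C^1$ diffeomorphic image of any cone with vertex sent to $0$, since that cone would be a linear image of the blow-up limit.
\end{proof}

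\end{document}
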